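\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,inner=3.1cm,outer=3.1cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\IP}{\operatorname{IP}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\TFM}{T_{\mathrm{FM}}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

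\numberwithin{equation}{section}

\title[Stable forking for $n$-dependent theories]
{Stable forking for $n$-dependent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the stable forking conjecture for all $n$-dependent supersimple theories of finite rank. The reason is that such theories are one-based relative to their stable types, which gives a precise form to a suggestion of Chernikov and Hempel. The rank hypothesis cannot be removed: we show that the counterexample of Freitag and Mutchnik is $2$-dependent.
\end{abstract}

\maketitle

\section{Introduction}
A theory is \emph{$n$-dependent}, in the sense of Shelah \cite{Sh}, if no formula cuts out all subsets of arbitrarily large $n$-dimensional boxes (Definition~\ref{def:ip}). For $n=1$ this is NIP, and a simple NIP theory is stable. For $n\geq2$ there are many unstable simple examples, among them random hypergraphs and multilinear forms over finite fields \cite{CPT,Hem,CHIII}. The Composition Lemma of Chernikov and He \cite{CHe} explains why adding arbitrary functions of bounded arity to the relations of an NIP structure produces $n$-dependent relations. In the other direction, Chernikov and Hempel \cite{CHII} suggested that an $n$-dependent theory should be, in some sense, linear over its NIP part.

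Simplicity theory has its own conjecture on how far a theory can stray from stability. The \emph{stable forking conjecture} of Hart, Kim and Pillay (see \cite{Kim,KPstable}) asserts that each instance of forking in a simple theory is caused by a formula without the order property. Freitag and Mutchnik \cite{FM} recently refuted it with a supersimple theory of infinite rank. Their example leaves the finite rank case untouched. We settle that case at every level of the $n$-dependence hierarchy:

\begin{theorem*}[Stable forking]
Let $n\geq1$, and let $T$ be supersimple and $n$-dependent. Let $a$ be a finite tuple and $C\subseteq B$, and suppose that $\tp(a/B)$ forks over $C$. Assume that $\SU(a/\varnothing)$ is finite or, more generally, that the canonical base of $\tp(a/\acl(B))$ has finite $\SU$-rank over $\varnothing$. Then there are a stable formula $\varphi(x,y)$ without parameters and a tuple $b$ from $B$ such that
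\[
 \varphi(x,b)\in\tp(a/B)
 \qquad\text{and}\qquad
 \varphi(x,b)\text{ forks over }C.
\]
In particular, every $n$-dependent supersimple theory of finite $\SU$-rank has stable forking.
\end{theorem*}

Earlier general results on the conjecture restrict the geometry of forking or the value of the rank. Kim \cite{Kim} treated one-based theories with elimination of hyperimaginaries, and Palac\'in and Wagner \cite{PWcm} treated $\omega$-categorical CM-trivial supersimple theories. Peretz \cite{Per} and Brower \cite{Bro} obtained results for types of rank two. See \cite{FM} for a fuller account. Our theorem allows any finite rank and assumes neither $\omega$-categoricity nor a condition on the geometry. It applies, for example, to every supersimple theory of finite rank which eliminates quantifiers in a possibly infinite relational language of bounded arity. It does not decide the finite rank case for theories having $\IP_n$ for all $n$.

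The theorem follows from a structural statement, which is a form of the linearity suggested in \cite{CHII}. With $a$ and $B$ as above, put $E=\acl(a)\cap\acl(B)$, computed in $T^{\mathrm{eq}}$. In a one-based theory the canonical base of $\tp(a/\acl(B))$ lies in $E$. Theorem~\ref{thm:linear} shows that in an $n$-dependent theory its type over $E$ is \emph{stable}. The main tool is Proposition~\ref{prop:splitting}, which needs no finiteness of rank. A nonstationary type codes all bipartite graphs. Lemma~\ref{lem:split} replaces one coordinate of such a coding by two, writing the old vertices as intersection points of pairs of new ones. This reverses the compression of coordinates in \cite{CHe}, and uses the independence theorem where \cite{Bey,Hem} use the arithmetic of pseudofinite and PAC fields. A family of plane curves of rank at least two allows us to repeat the operation indefinitely. Hence the rank one types which occur in Chatzidakis's analysis of canonical bases \cite{Cha} are all stable.

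Section~\ref{sec:optimality} concerns the hypotheses. Proposition~\ref{prop:FM} shows that the theory of Freitag and Mutchnik is $2$-dependent. So for each $n\geq2$, stable forking holds for $n$-dependent supersimple theories in finite rank, and can fail in infinite rank.

\section{$n$-dependence, independence and stable types}

Throughout, $T$ is a complete supersimple theory and $\mathbb M$ is a monster model of $T^{\mathrm{eq}}$. Lower case letters denote finite tuples. A set is \emph{closed} if it is algebraically closed in $\mathbb M$. We put $[m]=\{1,\ldots,m\}$.

\begin{defn}\label{def:ip}
Let $\varphi(x;y_1,\ldots,y_d)$ be a formula. An \emph{$m$-box} is a family $(b^s_i:s\in[d],\,i\in[m])$, where $b^s_i$ has the sorts of $y_s$. A \emph{trace} of $\varphi$ on it is a set of the form
\[
 \{\bar\imath\in[m]^d:\ \models\varphi(a;b^1_{i_1},\ldots,b^d_{i_d})\}.
\]
We say that $\varphi$ has $\IP_d$ if for each $m$ there is an $m$-box on which all subsets of $[m]^d$ are traces. The theory has $\IP_d$ if some formula does, and is \emph{$d$-dependent} otherwise.
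\end{defn}

Whether $T$ has $\IP_d$ is unaffected by allowing parameters or imaginaries. We use the following consequence of the higher arity Sauer--Shelah lemma.

\begin{fact}[{\cite[Proposition~3.9]{CPT}}]\label{fact:sauer}
If $\varphi(x;y_1,\ldots,y_d)$ does not have $\IP_d$, then the largest number of its traces on an $m$-box is $2^{o(m^d)}$ as $m\to\infty$.
\end{fact}

Call a formula $\chi(x;y)$ \emph{algebraic} if there is $N<\omega$ such that $\chi(x;b)$ has at most $N$ solutions for every $b$. The next lemma lets us choose among these solutions freely when looking for $\IP_d$.

\begin{lemma}\label{lem:choice}
Let $R(x,v)$ be a formula and let $\chi(x;y_1,\ldots,y_d)$ be algebraic. Suppose that for each $m$ there are an $m$-box $(b^s_i)$ and tuples $e_{\bar\imath}\models\chi(x;b^1_{i_1},\ldots,b^d_{i_d})$, for $\bar\imath\in[m]^d$, such that every subset of $[m]^d$ has the form $\{\bar\imath:\ \models R(e_{\bar\imath},v)\}$ for some $v$. Then $T$ has $\IP_d$.
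\end{lemma}

\begin{proof}
Let $N$ bound the number of solutions of $\chi$, and fix $k$ with $2^k\geq2N$. Write $R^1=R$ and $R^0=\neg R$. For $\eta\in\{0,1\}^k$ let
\[
 \theta_\eta(v_1,\ldots,v_k;y_1,\ldots,y_d):=
 \exists x\Bigl(\chi(x;y_1,\ldots,y_d)\wedge
 \bigwedge_{l\in[k]}R^{\eta(l)}(x,v_l)\Bigr).
\]
Fix $m$. For each $f:[m]^d\to\{0,1\}^k$, the hypothesis gives a tuple $\bar v^f$ such that $R(e_{\bar\imath},v^f_l)$ holds exactly when $f(\bar\imath)(l)=1$. Let $X_{f,\eta}$ be the trace of $\theta_\eta$ given by $\bar v^f$.

Each $\bar\imath$ belongs to $X_{f,\eta}$ for at most $N$ values of $\eta$, and $f(\bar\imath)$ is one of them. So a given family $(X_{f,\eta})_\eta$ comes from at most $N^{m^d}$ functions $f$, and there are at least $2^{m^d}$ different families. Some $\theta_\eta$ therefore has at least $2^{m^d/2^k}$ traces on the box. The same $\eta$ works for infinitely many $m$, and Fact~\ref{fact:sauer} applies.
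\end{proof}

\subsection{Independence}
We use the calculus of nonforking and the Lascar equality for finite $\SU$-rank without comment; see \cite{Wag}. By \cite{BPW}, $T$ eliminates hyperimaginaries. The independence theorem of \cite{KP} thus takes the following form.

\begin{fact}\label{fact:IT}
Let $D$ be closed, let $(B_i)_{i\in I}$ be a $D$-independent family of sets containing $D$, and let $q_i\in S(B_i)$ be nonforking extensions of a single type over $D$. Then $\bigcup_iq_i$ has a realization independent from $\bigcup_iB_i$ over $D$.
\end{fact}

We write $\Cb(a/B)$ for the canonical base of $\tp(a/\acl(B))$, and use the same notation with a set in place of $a$. It is a subset of $\acl(B)$ and does not change under nonforking extension. For $C\subseteq\acl(B)$, we have $a\ind_CB$ if and only if $\Cb(a/B)\subseteq\acl(C)$. For finite $a$, it is algebraic over a finite subset of itself, and hence over a finite part of a Morley sequence in $\tp(a/\acl(B))$.

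A set has \emph{finite rank} if it is contained in $\acl(a)$ for some $a$ with $\SU(a/\varnothing)<\omega$. Such a set is algebraic over a finite subset of itself. If $a$ has finite rank, then so does $\Cb(a/B)$.

\begin{lemma}[Grids]\label{lem:grid}
Let $D$ be closed and $q,q'\in S(D)$. For $(j,k)\in J\times K$, let $r_{jk}(y,z)\in S(D)$ be the type of a $D$-independent pair of realizations of $q$ and $q'$. Then there is a $D$-independent family consisting of $(b_j)_{j\in J}$ and $(c_k)_{k\in K}$ with $b_jc_k\models r_{jk}$ for all $j,k$.
\end{lemma}

\begin{proof}
Take $D$-independent realizations $b_j$ of $q$. For fixed $k$, the types $r_{jk}(b_j,z)$ are nonforking extensions of $q'$. By Fact~\ref{fact:IT} and extension, their union has a realization $c_k$ which is independent over $D$ from all the $b_j$ together with the previously chosen $c_{k'}$.
\end{proof}

\begin{remark}\label{rem:graph}
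Suppose that $D$ is closed and $q\in S(D)$ is not stationary. Then for some formula $R(x,v)$ and some $v_0$, neither $q\cup\{R(x,v_0)\}$ nor $q\cup\{\neg R(x,v_0)\}$ forks over $D$. Lemma~\ref{lem:grid} shows that every bipartite graph is induced by $R$ on a $D$-independent family whose vertices on the $x$-side realize $q$.
\end{remark}

\subsection{Stable types}
A \emph{ladder} for $\psi(x,y)$ is a finite or infinite sequence $(a_i,b_i)$ such that $\psi(a_i,b_j)$ holds for $i<j$ and fails for $i>j$. Thus $\psi$ is stable when it has no infinite ladder.

\begin{defn}
A type $p\in S(A)$ is \emph{stable} if no formula has an infinite ladder $(a_i,b_i)_{i<\omega}$ in which every $a_i$ realizes $p$. The $b_i$ are unrestricted.
\end{defn}

The usual counting criterion holds for types (see \cite{ACP}). Let $\lambda\geq|A|+|T|$. If $p$ is stable, it has at most $\lambda^{|T|}$ extensions to each superset of $A$ of size $\lambda$. If it is not, it has more than $\lambda$ extensions to some such set. It follows that:
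\begin{itemize}
\item algebraic types and extensions of stable types are stable;
\item $\tp(a/A)$ is stable if and only if $\tp(a/\acl(A))$ is;
\item $\tp(ab/A)$ is stable if and only if both $\tp(a/A)$ and $\tp(b/Aa)$ are.
\end{itemize}
We need two further standard properties, which use simplicity.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item A type $p\in S(A)$ is stable if and only if all its extensions to closed sets are stationary.
\item If $A\subseteq F$, $a\ind_AF$ and $\tp(a/F)$ is stable, then $\tp(a/A)$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonstationary extension to a closed set gives an infinite ladder by Remark~\ref{rem:graph}. Suppose there is no such extension, and let $B\supseteq A$ be closed of size $\lambda=2^{|A|+|T|}$. Each extension of $p$ to $B$ is then the unique nonforking extension of its restriction to $\acl(Ab)$, for some finite $b$ from $B$. There are at most $\lambda$ of these, so $p$ is stable.

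(2) By (1), it is enough to show that $\tp(a/D)$ is stationary for every closed $D\supseteq A$. Moving $F$ over $Aa$, assume that $F\ind_{Aa}D$. Then $F\ind_AaD$. With $D'=\acl(DF)$, the type $q'=\tp(a/D')$ does not fork over $D$, and it is stationary by (1). Suppose that $q_0\ne q_1\in S(B)$ are nonforking extensions of $\tp(a/D)$. After an automorphism over $D$, we have $B\ind_DD'$. By Fact~\ref{fact:IT}, both $q'\cup q_0$ and $q'\cup q_1$ are contained in nonforking extensions of $q'$, a contradiction.
\end{proof}

\section{Splitting coordinates}

The following definition isolates what we use about lines in a plane. One may think of $u$ as a generic point on a generic line $\ell$, and of $y$ as its first coordinate.

\begin{defn}\label{def:split}
Let $C$ be closed and $q,q^+\in S(C)$. We say that $q^+$ \emph{doubles} $q$ if there are $y\models q$, $\ell\models q^+$ and $u$ such that:
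\begin{enumerate}
\item[(D1)] $y\ind_C\ell$ and $y\in\acl(Cu)$;
\item[(D2)] whenever $\ell'\equiv_{Cu}\ell$ and $\ell'\ind_{Cu}\ell$, we have $\ell'\ind_C\ell$ and $u\in\acl(C\ell\ell')$.
\end{enumerate}
\end{defn}

\begin{lemma}[Splitting a coordinate]\label{lem:split}
Suppose that $q^+$ doubles $q$. There is an algebraic formula $\delta(x;z,z')$ over $C$ with the following property. Let $D\supseteq C$ be closed, and let $q_{jk}\in S(D)$, for $(j,k)\in J\times K$, be nonforking extensions of $q$. Then there are $\ell_j$, $\ell'_k$ and $y_{jk}$, for $j\in J$ and $k\in K$, such that:
\begin{enumerate}
\item the $\ell_j$ and $\ell'_k$ together form a $D$-independent family, and each of them realizes a nonforking extension of $q^+$ to $D$;
\item $y_{jk}\models q_{jk}$ and $\models\delta(y_{jk};\ell_j,\ell'_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y,\ell,u$ be as in Definition~\ref{def:split}. The hypotheses on $\ell'$ in (D2) form a partial type over $Cu\ell$, and $y\in\acl(C\ell\ell')$ for each of its realizations. A finite disjunction of algebraic formulas is algebraic. So compactness gives a single algebraic $\delta$ over $C$ such that $\delta(y;\ell,\ell')$ holds for all these $\ell'$.

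We first find one realization of $q^+$ which is compatible with all the $q_{jk}$. Take a $D$-independent family $\bar b=(b_{jk})$ with $b_{jk}\models q_{jk}$. It is also $C$-independent, and $\bar b\ind_CD$. By (D1), Fact~\ref{fact:IT} and extension, there is $h$ such that
\[
 h\ind_CD\bar b
 \qquad\text{and}\qquad
 b_{jk}h\equiv_Cy\ell\quad\text{for all }j,k.
\]
In particular $h\bar b\ind_CD$.

Fix $(j,k)$. Choose $w$ with $b_{jk}hw\equiv_Cy\ell u$ and $w\ind_{Cb_{jk}h}D$. Then $hw\ind_CD$. Next choose $h_{jk}\equiv_{Dw}h$ with $h_{jk}\ind_{Dw}h$. Since $h\ind_{Cw}D$, we have $h_{jk}\ind_{Cw}D$, and transitivity gives
\begin{equation}\label{eq:copy}
 h_{jk}\ind_{Cw}Dh.
\end{equation}
So (D2) and the choice of $\delta$ apply to $b_{jk},h,w,h_{jk}$. They give
\[
 h\ind_Ch_{jk}
 \qquad\text{and}\qquad
 \models\delta(b_{jk};h,h_{jk}).
\]
From \eqref{eq:copy} and $hw\ind_CD$ we also get $hh_{jk}\ind_CD$. Hence $h\ind_Dh_{jk}$.

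Thus $r_{jk}:=\tp(hh_{jk}/D)$ is the type of a $D$-independent pair of realizations of $\tp(h/D)$, and this last type is the same for all $(j,k)$. Lemma~\ref{lem:grid} yields a family as in (1) with $\ell_j\ell'_k\models r_{jk}$. Let $y_{jk}$ be the image of $b_{jk}$ under an automorphism over $D$ taking $hh_{jk}$ to $\ell_j\ell'_k$. This gives (2).
\end{proof}

Each application of the lemma raises the arity of a coding by one.

\begin{prop}\label{prop:splitting}
Let $C$ be closed, and let $q_1,\ldots,q_d\in S(C)$ be such that $q_{t+1}$ doubles $q_t$ for each $t<d$. If $q_1$ is not stationary, then $T$ has $\IP_d$.
\end{prop}

\begin{proof}
Let $R(x,v)$ be given by Remark~\ref{rem:graph} for $q_1$. By induction on $t\in[d]$ we find an algebraic formula $\chi_t(x;y_1,\ldots,y_t)$ over $C$ with the following property. For any finite sets $I_0,\ldots,I_t$ and any $H\subseteq I_0\times\cdots\times I_t$, there are a $C$-independent family $(b^s_i:0\leq s\leq t,\ i\in I_s)$ with $b^t_i\models q_t$, and tuples $e_{\bar\imath}$ for $\bar\imath\in I_1\times\cdots\times I_t$, such that
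\begin{equation}\label{eq:coding}
 \models\chi_t(e_{\bar\imath};b^1_{i_1},\ldots,b^t_{i_t}),
 \qquad\qquad
 \models R(e_{\bar\imath},b^0_{i_0})
 \ \Longleftrightarrow\
 (i_0,\bar\imath)\in H.
\end{equation}
For $t=1$, let $\chi_1$ be $x=y_1$ and use Remark~\ref{rem:graph}.

Given $\chi_t$ with $t<d$, let $\delta$ come from Lemma~\ref{lem:split} for $q_t$ and $q_{t+1}$. The formula
\[
 \chi_{t+1}(x;y_1,\ldots,y_{t-1},z,z'):=
 \exists y\,\bigl(\delta(y;z,z')\wedge\chi_t(x;y_1,\ldots,y_{t-1},y)\bigr)
\]
is algebraic. Let $H\subseteq I_0\times\cdots\times I_{t+1}$. Treat $I_t\times I_{t+1}$ as a single index set, and take $b^s_i$ and $e_{\bar\imath}$ from the induction hypothesis. Put
\[
 D:=\acl\bigl(C\cup\{b^s_i:s<t,\ i\in I_s\}\bigr),
 \qquad
 q_{jk}:=\tp(b^t_{(j,k)}/D)
 \quad(j\in I_t,\ k\in I_{t+1}).
\]
The $q_{jk}$ are nonforking extensions of $q_t$, so Lemma~\ref{lem:split} provides $\ell_j,\ell'_k,y_{jk}$. Keep the rows with $s<t$, and take $(\ell_j)$ and $(\ell'_k)$ as the last two rows. By part (1) of that lemma, the resulting family is $C$-independent and its last row consists of realizations of $q_{t+1}$.

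For each $(j,k)$, pick an automorphism $\sigma_{jk}$ over $D$ with $\sigma_{jk}(b^t_{(j,k)})=y_{jk}$, and set
\[
 e'_{(i_1,\ldots,i_{t-1},j,k)}:=
 \sigma_{jk}\bigl(e_{(i_1,\ldots,i_{t-1},(j,k))}\bigr).
\]
As $\sigma_{jk}$ fixes the rows with $s<t$, these tuples satisfy \eqref{eq:coding} for $t+1$. The existential quantifier in $\chi_{t+1}$ is witnessed by $y_{jk}$. This completes the induction.

Now take $t=d$ and $I_1=\cdots=I_d=[m]$. Let $I_0$ be the power set of $[m]^d$, and let $H$ be the membership relation. Then Lemma~\ref{lem:choice} gives $\IP_d$.
\end{proof}

Recall that $p\in S(A)$ is \emph{one-based} if $\Cb(\bar a/B)\subseteq\acl(A\bar a)$ for every tuple $\bar a$ of realizations of $p$ and every $B\supseteq A$. In $\SU$-rank one, a failure of this condition is witnessed by a family of plane curves \cite{Vas,dPK}. We include the argument in order to record exactly what it gives.

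\begin{lemma}\label{lem:curve}
Let $p\in S(A)$ have $\SU$-rank one and not be one-based, and put $C=\acl(A)$. There are a pair $u$ of realizations of $p$ and a tuple $\ell$ such that:
\begin{enumerate}
\item $\SU(u/C)=2$, $\SU(u/C\ell)=1$, and neither coordinate of $u$ lies in $\acl(C\ell)$;
\item $\ell\in\acl(C\cup P)$, where $P$ is the set of all conjugates over $C$ of the coordinates of $u$;
\item if $\ell'\equiv_{Cu}\ell$ and $\ell'\ind_{Cu}\ell$, then $u\in\acl(C\ell\ell')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a tuple $\bar a=(a_i)$ of realizations of $p$ and a closed $B\supseteq C$ with $\Cb(\bar a/B)\nsubseteq\acl(C\bar a)$, so that $k=\SU(\bar a/B)$ is least possible. Clearly $k\geq1$.

Suppose that $k\geq2$, say $\SU(a_1a_2/B)=2$. For $i=1,2$ put $C_i=\acl(C\bar a)\cap\acl(Ba_i)$. Minimality gives $\Cb(\bar a/Ba_i)\subseteq C_i$, so $\bar a\ind_{C_i}B$. Now $C_1\ind_BC_2$ and $C_1\ind_{C_2}B$, whence
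\[
 F:=\Cb(C_1/B)=\Cb(C_1/BC_2)\subseteq C_2.
\]
Since $C_1\ind_FB$ and $\bar a\ind_{C_1}B$, we get $\bar a\ind_FB$. Then $\Cb(\bar a/B)\subseteq C_2\subseteq\acl(C\bar a)$, a contradiction.

So $k=1$, and we may assume that $a_1\notin B$ and $\bar a\subseteq\acl(Ba_1)$. Let $B'$ be the closure of $C\cup\bigcup_i\Cb(a_1a_i/B)$. Each $a_i$ lies in $\acl(B'a_1)$, so $\SU(\bar a/B')=1$ and $\Cb(\bar a/B)\subseteq B'$. Hence some pair $u=(a_1,a_i)$ has $\Cb(u/B)\nsubseteq\acl(Cu)$. Let $\ell$ be a finite tuple from $\Cb(u/B)$ over which that set is algebraic. Then $\SU(u/C\ell)=1$ and $\ell\notin\acl(Cu)$.

If $\SU(u/C)=1$, then $\ell\in C$. If a coordinate $g$ of $u$ lies in $\acl(C\ell)$, then $u\ind_{Cg}B$ and $\ell\in\acl(Cg)$. Both are impossible, which proves (1). A Morley sequence in $\tp(u/B)$ gives (2).

For (3), suppose that $u\notin\acl(C\ell\ell')$. Then $\tp(u/C\ell\ell')$ forks neither over $C\ell$ nor over $C\ell'$, so
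\[
 \ell\in\Cb(u/C\ell)=\Cb(u/C\ell\ell')\subseteq\acl(C\ell').
\]
Together with $\ell'\ind_{Cu}\ell$, this puts $\ell$ in $\acl(Cu)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rank-one}
Suppose that $T$ is $n$-dependent. If $p\in S(A)$ has $\SU$-rank one and is not one-based, then $p$ is stable.
\end{lemma}

\begin{proof}
Let $C,u,\ell,P$ be as in Lemma~\ref{lem:curve}, and let $\mathcal Q$ be the set of types over $C$ of finite tuples from $\acl(C\cup P)$. We claim that each member of $\mathcal Q$ is doubled by a member of $\mathcal Q$.

Let $y\in\acl(Cg_1\ldots g_r)$, where $g_1,\ldots,g_r\in P$ are $C$-independent. By extension, choose a $C$-independent family $(u_i\ell_i)_{i\in[r]}$ of conjugates of $u\ell$ over $C$ such that $g_i$ is a coordinate of $u_i$. Put $\bar u=(u_i)$ and $\bar\ell=(\ell_i)$. Then $\tp(\bar\ell/C)\in\mathcal Q$ by Lemma~\ref{lem:curve}(2). By Lemma~\ref{lem:curve}(1), $g_i\ind_C\ell_i$ for each $i$. Hence $y\ind_C\bar\ell$, and (D1) holds for $y,\bar\ell,\bar u$.

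For (D2), let $\bar\ell'\equiv_{C\bar u}\bar\ell$ with $\bar\ell'\ind_{C\bar u}\bar\ell$. We have $\ell_i\ind_{Cu_i}\bar u$, so the same holds for $\ell'_i$, and transitivity gives $\ell'_i\ind_{Cu_i}\ell_i$. By Lemma~\ref{lem:curve}(3), $\bar u\in\acl(C\bar\ell\bar\ell')$. The rank $\rho=\SU(\ell/C)$ is finite, and $\SU(\ell/Cu)=\rho-1$. Therefore
\[
 \SU(\bar\ell\bar\ell'/C)=\SU(\bar u\bar\ell\bar\ell'/C)
 =2r+2r(\rho-1)=2r\rho=\SU(\bar\ell/C)+\SU(\bar\ell'/C).
\]
Thus $\bar\ell'\ind_C\bar\ell$, and the claim is proved.

Let $q_1\in\mathcal Q$ be the type of a coordinate of $u$. By the claim and Proposition~\ref{prop:splitting} with $d=n$, it is stationary. Every extension of $q_1$ to a closed set is nonforking or realized in that set, so it is stationary too. By Lemma~\ref{lem:stable}(1), $q_1$ is stable. Since $C=\acl(A)$, so is $p$.
\end{proof}

\section{Stable forking}

Let $\Sigma$ be the family of all types of $\SU$-rank one, over arbitrary sets, which are not one-based. A type $\tp(a/A)$ is \emph{almost $\Sigma$-internal} if there are $F\supseteq A$ with $a\ind_AF$, and realizations $g_1,\ldots,g_r$ of types in $\Sigma$ with domains contained in $F$, such that $a\in\acl(Fg_1\ldots g_r)$. It is \emph{$\Sigma$-analysable} if $a\in\acl(Aa_1\ldots a_k)$ for some $a_1,\ldots,a_k$ such that each $\tp(a_i/\acl(Aa_1\ldots a_{i-1}))$ is almost $\Sigma$-internal.

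We use the following theorem of Chatzidakis, sometimes called the weak canonical base property. Palac\'in and Wagner \cite{PW} give another proof and a generalization.

\begin{fact}[\cite{Cha}]\label{fact:cbp}
Let $A_0$ and $B_0$ be closed sets of finite rank with $B_0=\acl(\Cb(A_0/B_0))$. Then $\tp(b/A_0\cap B_0)$ is $\Sigma$-analysable for every tuple $b$ from $B_0$.
\end{fact}

\begin{theorem}[Linearity over the stable part]\label{thm:linear}
Let $T$ be supersimple and $n$-dependent. Suppose that $\Cb(a/B)$ has finite rank, and put $E=\acl(a)\cap\acl(B)$. Then:
\begin{enumerate}
\item $\tp(c/E)$ is stable for every tuple $c$ from $\Cb(a/B)$;
\item there is a tuple $d\in\acl(a)$ of finite rank such that $E\subseteq\acl(d)$, the type $\tp(d/E)$ is stable, and $a\ind_dB$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rank-one}, all types in $\Sigma$ are stable. An almost $\Sigma$-internal type therefore has a stable nonforking extension, and so is stable by Lemma~\ref{lem:stable}(2). By the closure properties of stable types, every $\Sigma$-analysable type is stable.

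We may assume that $B$ is closed. Put
\[
 A:=\acl(a),\qquad B_0:=\acl(\Cb(A/B)),\qquad A_0:=\acl(\Cb(B_0/A)).
\]
The set $B_0$ has finite rank by hypothesis, and hence so does $A_0$. We have $A\ind_{B_0}B$ and $B_0\ind_{A_0}A$. The first relation gives $E\subseteq B_0$, and then the second gives $E\subseteq A_0$. So $A_0\cap B_0=E$. The two relations also give $A\ind_{A_0}B$.

Each of $A_0$ and $B_0$ is the closure of the canonical base of the other over it. For $A_0$, this holds because $\Cb(B_0/A_0)=\Cb(B_0/A)$. For $B_0$, let $F=\Cb(A_0/B_0)$. From $A_0\ind_FB_0$ and $A\ind_{A_0}B_0$ we get $A\ind_FB_0$. Hence $A\ind_FB$ and $B_0=\acl(F)$.

Fact~\ref{fact:cbp} now applies in both directions, so all tuples from $A_0$ and from $B_0$ have stable type over $E$. This proves (1). For (2), take $d$ with $\acl(d)=A_0$.
\end{proof}

It remains to turn a stable type over $E$ into a stable formula without parameters. This is possible because $E$ is algebraic over each of the two sides. The handling of algebraic quantifiers below is in the spirit of \cite{Kim,CP}.

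\begin{theorem}\label{thm:main}
Let $T$ be supersimple and $n$-dependent. Suppose that $C\subseteq B$, that $\tp(a/B)$ forks over $C$, and that $\Cb(a/B)$ has finite rank. Then there are a stable formula $\varphi(x,y)$ without parameters and a tuple $b$ from $B$ such that $\varphi(x,b)\in\tp(a/B)$ and $\varphi(x,b)$ forks over $C$.

The rank hypothesis holds if $a$ has finite rank, or if every element of $B$ does. In particular, if $T$ has finite $\SU$-rank, then it has stable forking.
\end{theorem}

\begin{proof}
Take $E$ and $d$ as in Theorem~\ref{thm:linear}. As $E$ has finite rank, $E=\acl(e)$ for a finite tuple $e$, and $\tp(d/e)$ is stable. We have $a\ind_{Cd}B$, so $d\ind_CB$ would imply $a\ind_CB$. Hence $\tp(d/B)$ forks over $C$.

Choose a formula $\psi(w,y)$ without parameters and $b$ from $B$ such that $\psi(d,b)$ holds and $\psi(w,b)$ forks over $C$. Enlarging $b$, assume that $e\in\acl(b)$. Fix algebraic formulas $\alpha(wz;x)$ and $\beta(z;y)$ without parameters such that $\alpha(de;a)$ and $\beta(e;b)$ hold.

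Since $\tp(d/e)$ is stable, compactness gives $k<\omega$ and $\sigma(w,z)\in\tp(de/\varnothing)$ such that the following holds for $e'=e$:
\begin{equation}\label{eq:no-ladder}
 \psi\text{ has no ladder }(d_i,b_i)_{i<k}\text{ with }\models\sigma(d_i,e')\text{ for all }i.
\end{equation}
This is a first-order condition on $e'$. After conjoining it to $\sigma$, we have \eqref{eq:no-ladder} for every $e'$. Define
\[
 \varphi(x,y):=\exists w\,\exists z\,
 \bigl(\alpha(wz;x)\wedge\beta(z;y)\wedge\sigma(w,z)\wedge\psi(w,y)\bigr).
\]
Then $\varphi(a,b)$ holds. If $a'$ is any realization of $\varphi(x,b)$, then $\acl(a')$ contains a realization of $\psi(w,b)$, so $\tp(a'/Cb)$ forks over $C$. Thus $\varphi(x,b)$ forks over $C$.

Suppose that $(a_i,b_i)_{i<\omega}$ is a ladder for $\varphi$. List the solutions of each $\alpha(wz;a_i)$ and of each $\beta(z;b_j)$. For $i<j$, choose witnesses $d_{ij},e_{ij}$ for $\varphi(a_i,b_j)$. Colour the pair $(i,j)$ by the position of $d_{ij}e_{ij}$ in the list for $a_i$, together with the position of $e_{ij}$ in the list for $b_j$. There are finitely many colours, so by Ramsey's theorem we may assume that all pairs have the same colour.

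Now $d_{ij}=d_i$ depends only on $i$. The tuple $e_{ij}$ depends only on $i$ and also only on $j$, so it has a constant value $e'$. We conclude that $\alpha(d_ie';a_i)$ and $\sigma(d_i,e')$ hold for all $i$, that $\beta(e';b_j)$ holds for all $j\geq1$, and that $\psi(d_i,b_j)$ holds for $i<j$. If $i>j\geq1$, then $\psi(d_i,b_j)$ fails, since otherwise $d_i,e'$ would witness $\varphi(a_i,b_j)$. So $(d_i,b_i)_{i\geq1}$ contradicts \eqref{eq:no-ladder}. Hence $\varphi$ is stable.

If $a$ and $B$ lie in the real sorts, then $\varphi$ is equivalent to a formula of the original language. The last assertions follow from the properties of canonical bases recalled in Section~2.
\end{proof}

\section{Optimality}\label{sec:optimality}

\subsection{Finiteness of the rank}
We recall the theory constructed in \cite{FM}. For a bipartite graph $H$, consider the $\mathbb Q$-algebra with a generator $X_v$ for each vertex $v$. Two generators anticommute if their vertices are nonadjacent and lie in different parts, and they commute otherwise. This algebra is an Ore domain; let $D_H$ be its division ring of fractions. It is the directed union of the $D_{H_0}$ over the finite induced subgraphs $H_0$ of $H$.

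Let $\TFM$ be the theory of $(G,V)$, where $G$ is the random bipartite graph and $V$ is an infinite-dimensional vector space over $D_G$. The language consists of the bipartite graph structure, addition on $V$, and the map $(v,w)\mapsto X_vw$.

\begin{fact}[{\cite[Sections~3 and~4]{FM}}]\label{fact:FM}
The theory $\TFM$ is supersimple and does not have stable forking. In a saturated model $(G,V)$, the action of the generators makes $V$ a vector space over $D_G$, and the following holds. Let $f:H\to H'$ be an isomorphism of finite induced subgraphs of $G$, and let $\bar e,\bar e'$ be $D_G$-linearly independent tuples of the same length. Then $f$, together with the $f$-semilinear map $D_H\bar e\to D_{H'}\bar e'$ taking $\bar e$ to $\bar e'$, is elementary.
\end{fact}

The last assertion is their quantifier elimination up to closure. It says that these maps form a back-and-forth system. A new vertex is handled by the extension property of $G$. A new vector is either added to $\bar e$, or lies in $D_H\bar e$ once finitely many vertices have been added to $H$.

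\begin{prop}\label{prop:FM}
The theory $\TFM$ is $2$-dependent. Consequently, for every $n\geq2$, Theorem~\ref{thm:main} is false without its rank hypothesis.
\end{prop}

\begin{proof}
Work in a sufficiently saturated model $(G,V)$, and fix a basis $\mathcal B$ of $V$ over $D_G$. For each finite tuple $a$, choose a tuple $s(a)=(\bar h,\bar e)$ of distinct vertices and distinct members of $\mathcal B$, such that the vertices in $a$ occur in $\bar h$ and the vectors in $a$ lie in $D_{\bar h}\bar e$. The \emph{shape} of $a$ records the isomorphism type of the enumerated graph $\bar h$, the length of $\bar e$, and the expressions for the entries of $a$ in terms of $\bar h$ and $\bar e$. There are countably many shapes.

Let $\Delta(a,b)$ record the equalities and adjacencies between entries of $s(a)$ and entries of $s(b)$. For fixed shapes of $a$ and $b$, it takes finitely many values. Apply Fact~\ref{fact:FM} to the union of $s(a)$, $s(b)$ and $s(c)$. It shows that $\tp(abc)$ is determined by the three shapes together with $\Delta(a,b)$, $\Delta(a,c)$ and $\Delta(b,c)$.

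Suppose that $\varphi(x;y,z)$ has $\IP_2$. By compactness there are $(b_j)_{j<\omega_1}$ and $(c_k)_{k<\omega_1}$ on which $\varphi$ cuts out every subset of $\omega_1\times\omega_1$. This property passes to subsequences. By the pigeonhole principle and Ramsey's theorem, we obtain such sequences indexed by $\omega$ in which the $b_j$ all have one shape, the $c_k$ all have one shape, and $\Delta(b_j,c_k)$ is the same for all $j<k$.

Choose $a$ such that $\varphi(a;b_j,c_k)$ holds exactly when $k=j+1$. There are $j<j'$ with $\Delta(a,b_j)=\Delta(a,b_{j'})$. For $k=j'+1$, the tuples $ab_jc_k$ and $ab_{j'}c_k$ have the same type, but only the second satisfies $\varphi$. This is a contradiction.
\end{proof}

\subsection{The dependence hypothesis}
Theorem~\ref{thm:linear} fails without $n$-dependence, already in $\SU$-rank one. In a pseudofinite field, name an elementary submodel, take independent generic elements $s,t,x$, and put $a=(x,sx+t)$ and $B=\{s,t\}$. Then $\Cb(a/B)$ is interalgebraic with $(s,t)$. Since $s\notin\acl(a)$, the type $\tp(s/E)$ is nonalgebraic, hence generic. If it were stable, then every type in the field sort would be stable: over any given parameters, each field element is algebraic over finitely many realizations of a generic type and a fixed set of coset representatives of the subgroup they generate. This is impossible, because pseudofinite fields have $\IP_n$ for every $n$ \cite{Bey}.

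Pseudofinite fields nevertheless have stable forking, since forking in them is algebraic dependence. So the conclusion of Theorem~\ref{thm:linear} is strictly stronger than that of Theorem~\ref{thm:main}.

\end{document}
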